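\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\mb}{\mathbb}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{prop}[thm]{{\sc Proposition}}
\numberwithin{equation}{section}

\begin{document}

\title{The hidden region of quantum walks in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study translation-invariant quantum walks on $\mb{Z}^d$ outside the support of the weak-limit distribution, with no assumption on band crossings. In the plane the probability decays exponentially there, whether or not the support is convex. We also give an asymptotic formula inside the support. In every dimension $d\geq3$ exponential decay fails, already for the Grover walk. It is replaced by a second limit theorem: outside the support, $n^2$ times the distribution of the normalized position at time $n$ converges to an explicit measure, produced by diffraction at conical crossings.
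\end{abstract}
\maketitle

\section{Introduction}

For two-state quantum walks on the line, Sunada and Tate \cite{ST} showed that the support of Konno's weak-limit distribution \cite{Ko} governs the size of the transition probability. When the normalized position is inside the support, in the \emph{allowed region}, the probability oscillates at the scale $1/n$. Outside, in the \emph{hidden region}, it decays exponentially. The weak limit theorem holds in every dimension \cite{GJS}, but about the hidden region it says only that its probability tends to zero. We prove that the picture of \cite{ST} is correct for all walks in the plane, show that it is false in higher dimensions, and find the law which replaces it.

Fix $d\geq2$ and $N\geq1$. A \emph{quantum walk} is a unitary operator on $\ell^2(\mb{Z}^d,\mb{C}^N)$ of the form
\[
(Uf)(x)=\sum_{y\in\mb{Z}^d}A_yf(x-y),
\]
where the matrices $A_y$ decay exponentially in $y$. This includes all periodic walks of finite range on crystal lattices. The initial state is a unit vector $\varphi$ which also decays exponentially. Put
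\[
\psi_n=U^n\varphi,\qquad p_n(x)=\|\psi_n(x)\|^2,\qquad \mu_n=\sum_xp_n(x)\delta_{x/n}.
\]
The functions $\hat U(k)=\sum A_ye^{-ik\cdot y}$ and $\hat\varphi(k)=\sum\varphi(y)e^{-ik\cdot y}$ are analytic on $\mb{T}^d=\mb{R}^d/2\pi\mb{Z}^d$, and
\begin{equation}\label{amp}
\psi_n(x)=(2\pi)^{-d}\int_{\mb{T}^d}e^{ik\cdot x}\hat U(k)^n\hat\varphi(k)\,dk.
\end{equation}
Count the distinct eigenvalues of $\hat U(k)$ whose eigenspaces are not orthogonal to $\hat\varphi(k)$. We call $k$ \emph{regular} if this number takes its maximal value $m$. The regular points form an open set of full measure, and near each of them
\begin{equation}\label{bands}
\hat U(k)^n\hat\varphi(k)=\sum_{j=1}^me^{-in\omega_j(k)}\varphi_j(k),
\end{equation}
with real analytic functions $\omega_j$ and non-zero, mutually orthogonal, analytic vectors $\varphi_j$ (Lemma \ref{local}). The weak limit of $\mu_n$ is the sum of the images of the measures $(2\pi)^{-d}\|\varphi_j\|^2dk$ under the maps $\nabla\omega_j$ (\cite{GJS}, \cite[Section 2.2]{CJWW}). Its support, the allowed region, is therefore the compact set
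\[
\Gamma=\overline{\{\nabla\omega_j(k)\,;\,k\text{ regular},\ 1\leq j\leq m\}}.
\]
The \emph{wall} $W\subset\Gamma$ consists of the critical values of the maps $\nabla\omega_j$, together with the limits of $\nabla\omega_j(k)$ along sequences of regular points tending to a non-regular point.

Baryshnikov, Brady, Bressler and Pemantle \cite{BBBP} found the asymptotics for several families of planar walks, using the smooth points of the spectral variety. Quadratic singularities of generating functions were treated in \cite{BP}. For general walks, Cedzich, Joye, Werner and Werner \cite{CJWW} proved exponential decay outside the \emph{convex hull} of the set of group velocities. They point out that this set need not be convex, and state the expectation that large deviation bounds also hold in its indentations \cite[Section 5.3]{CJWW}. The difficulty is that, for $d\geq2$, the eigenvalues of $\hat U(k)$ need not be differentiable where they meet, so the contour in \eqref{amp} cannot be deformed band by band.

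We begin with the plane. In the allowed region, crossings do not affect the leading term.

\begin{thm}\label{allowed}
Let $d=2$. Then $W$ is a compact set of measure zero. Uniformly for $x/n$ in compact subsets of $\mb{R}^2\setminus W$,
\[
\psi_n(x)=\frac1{2\pi n}\sum_{\nabla\omega_j(k)=x/n}
\frac{e^{i(k\cdot x-n\omega_j(k))-\frac{\pi i}4\sgn\omega_j''(k)}}{|\det\omega_j''(k)|^{1/2}}\,\varphi_j(k)+O(n^{-2}).
\]
The sum is over finitely many pairs $(k,j)$ with $k$ regular, and $\sgn\omega_j''$ is the signature of the Hessian.
\end{thm}

Our first main theorem concerns the hidden region.

\begin{thm}\label{hidden}
Let $d=2$. For every closed set $F\subset\mb{R}^2$ disjoint from $\Gamma$, there are $C,c>0$ such that $\mu_n(F)\leq Ce^{-cn}$ for all $n\geq1$.
\end{thm}

Together with the weak limit theorem, this identifies the region of exponential decay exactly.

\begin{cor}
Let $d=2$. The rate
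\[
I(\xi)=-\lim_{\ve\to0}\limsup_{n\to\infty}\frac1n\log\mu_n(\{\xi'\,;\,|\xi'-\xi|<\ve\})
\]
vanishes if and only if $\xi\in\Gamma$.
\end{cor}

To treat all dimensions, let $e^{-iE}$ be an eigenvalue of $\hat U(k)$ with eigenprojection $\Pi$, and define Hermitian matrices
\begin{equation}\label{vel}
V_j=i\,\Pi\,\hat U(k)^*\partial_j\hat U(k)\,\Pi\qquad(1\leq j\leq d).
\end{equation}
We call $(k,E)$ \emph{conical} if $V_1,\dots,V_d$ do not all commute. Let $S_c$ be the set of $k$ which occur in a conical pair. It is subanalytic, of dimension at most $d-2$ (Section \ref{higher}). At almost every $k\in S_c$, for the Hausdorff measure $\mathcal{H}^{d-2}$, the set $S_c$ is a manifold with a normal plane $\mathcal{N}_k$. At such a point $E$ extends analytically along $S_c$, and we write $\nabla_SE$ for its gradient. On the affine plane $\mathcal{P}_{k,E}=\nabla_SE+\mathcal{N}_k$ define the distribution
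\begin{equation}\label{wave}
u_{k,E}(\nabla_SE+y)=(2\pi)^{-2}\int_{\mathcal{N}_k}e^{i\kappa\cdot y}e^{-i\kappa\cdot V}\Pi\hat\varphi(k)\,d\kappa .
\end{equation}
This is the value at time one of the solution of a two-dimensional symmetric hyperbolic system with a point source. Our second main theorem is the following.

\begin{thm}\label{second}
Let $d\geq2$. For almost every $k\in S_c$, each $u_{k,E}$ is locally square integrable on $\mathcal{P}_{k,E}\setminus\Gamma$. The formula
\[
\int f\,d\nu=(2\pi)^{2-d}\int_{S_c}\sum_E\int_{\mathcal{P}_{k,E}}f(\xi)\,\|u_{k,E}(\xi)\|^2\,d\mathcal{H}^2(\xi)\,d\mathcal{H}^{d-2}(k)
\]
defines a locally finite measure $\nu$ on $\mb{R}^d\setminus\Gamma$. For every continuous $f$ with compact support in $\mb{R}^d\setminus\Gamma$,
\[
\lim_{n\to\infty}n^2\sum_xf(x/n)\,p_n(x)=\int f\,d\nu .
\]
Moreover, $\mu_n(F)=O(n^{-2})$ for every closed set $F$ disjoint from $\Gamma$.
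\end{thm}

In the plane $\nu=0$, by Theorem \ref{hidden}. In higher dimensions $\nu$ is non-zero for a standard model. The \emph{Grover walk} has $2d$ internal states $\pm1,\dots,\pm d$ and the symbol
\[
\hat U(k)=(d^{-1}\mathbf{1}\mathbf{1}^*-I)D(k),
\]
where $\mathbf{1}$ is the vector of ones and $D(k)$ is diagonal with entries $D_{\pm j}=e^{\mp ik_j}$. Put
\[
\xi^0=(\tfrac13,\tfrac13,\tfrac13,0,\dots,0),\qquad
\mathcal{N}=\{y\in\mb{R}^d\,;\,y_1+y_2+y_3=0,\ y_j=0\text{ for }j>3\}.
\]
Let $\Pi_0$ be the orthogonal projection onto the vectors which are supported on the states $1,2,3$ and have sum zero.

\begin{thm}\label{grover}
Let $U$ be the Grover walk with $d\geq3$. For every initial state, the disc $\mathcal{D}=\{\xi^0+y\,;\,y\in\mathcal{N},\ 6|y|^2<1\}$ is disjoint from $\Gamma$. If $\varphi=\delta_0\otimes\phi$, the restriction of $\nu$ to $\mathcal{D}$ is
\begin{equation}\label{density}
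\frac{9\sqrt3}{\pi^2}\,\frac{\|\Pi_0(I+6Y)\Pi_0\phi\|^2}{(1-6|y|^2)^3}\,d\mathcal{H}^2(y),
\end{equation}
where $Y={\rm diag}(y_1,y_2,y_3)$ acts on the states $1,2,3$. If $\Pi_0\phi\neq0$, every sufficiently small closed ball $F$ centered on $\mathcal{D}$ is disjoint from $\Gamma$ and satisfies $cn^{-2}\leq\mu_n(F)\leq Cn^{-2}$ for large $n$, with $c>0$.
\end{thm}

Thus the expectation of \cite{CJWW} is true for $d=2$ and false for every $d\geq3$. Theorems \ref{allowed}, \ref{hidden} and \ref{second} also hold, with the same proofs, for the continuous-time evolution generated by an analytic Hermitian matrix function on $\mb{T}^d$. We do not compute the positive values of $I(\xi)$ or the asymptotics at the wall. When $d\geq3$ and $\nu=0$, we obtain only decay of order $o(n^{-2})$.

The proofs are organized as follows. Section \ref{prelim} gives a local form of \eqref{amp}. In Section \ref{crossing} we show that an arbitrary crossing in the plane contributes $O(n^{-2})$ to the amplitude, and an exponentially small amount if a certain binary form has only real roots. This is the planar lacuna condition of Petrowsky and Atiyah--Bott--G\aa rding \cite{ABG}; lacunas were brought into coefficient asymptotics in \cite{BMP}. In Section \ref{plane} we prove that in the hidden region every crossing satisfies this condition. The reason is topological, as in van Hove's argument \cite{vH}: the non-real roots are bounded in number by winding numbers whose sum over the torus is zero. Section \ref{higher} proves Theorem \ref{second}. A Lipschitz stratification \cite{Pa} confines the relevant momenta to a tube of radius $O(1/n)$ around a set of codimension two. In that tube we compute a two-scale limit, in the spirit of \cite{FG}. Section \ref{groverS} treats the Grover walk.

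\section{Local form of the amplitude}\label{prelim}

By a \emph{triple} $(H,\phi,Q)$ on a complex domain we mean the following data:
\begin{enumerate}
\item a holomorphic $N\times N$ matrix $H(k)$ which is Hermitian for real $k$;
\item a holomorphic vector $\phi(k)$;
\item a monic polynomial $Q(k,s)$ in $s$, of degree at most $N$ and with holomorphic coefficients, whose roots are eigenvalues of $H(k)$ and which satisfies $Q(k,H(k))\phi(k)=0$.
\end{enumerate}
The matrix $P(k,s)=(Q(k,s)-Q(k,H))(s-H)^{-1}$ is a polynomial in $s$ and $H$, and
\begin{equation}\label{res}
(s-H)^{-l}\phi=Q(k,s)^{-l}P(k,s)^l\phi\qquad(l\geq1).
\end{equation}
We use \eqref{res} to define its left side wherever $Q(k,s)\neq0$.

\begin{lem}\label{local}
On a complex ball around any $k_0\in\mb{T}^d$ there is a triple $(H,\hat\varphi,Q)$ with $\hat U=e^{-iH}$ and $\deg Q=m$. At regular points the roots of $Q$ are simple, and \eqref{bands} holds with these roots as the $\omega_j$.
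\end{lem}

\begin{proof}
Define $H=i\log\hat U$, cutting along a ray which avoids the spectrum of $\hat U(k_0)$. Let $Q$ be the minimal polynomial of the vector $\hat\varphi$ with respect to $H$, over the quotient field of the holomorphic functions on the ball. It divides $\det(s-H)$. Hence its coefficients are locally bounded, and so holomorphic.

For real $k$, the dimension of the span of the vectors $H^l\hat\varphi$ is the number counted in the definition of regular points. Thus $\deg Q=m$, and the non-regular points are the zeros of the Gram determinant of $\hat\varphi,\dots,\hat U^{m-1}\hat\varphi$. At a regular point $Q$ must vanish at $m$ distinct eigenvalues. These are then analytic, as are the vectors $\varphi_j=P(k,\omega_j)\hat\varphi/\partial_sQ(k,\omega_j)$.
\end{proof}

We shall use the following facts from perturbation theory \cite[Chapter II]{Ka}. On a real line, by Rellich's theorem, the roots of $Q$ can be chosen real analytic, and $\phi$ is a sum of analytic eigenvectors belonging to these roots. The derivative of each root is bounded by the norm of the derivative of $H$. In particular, the roots arranged in increasing order are Lipschitz functions of real $k$.

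Two operations produce new triples. First, we may subtract a real linear function from $H$ and from the roots of $Q$. Second, suppose that a fixed contour avoids the spectrum of $H(k)$ for all $k$. Let $\Pi(k)$ be the corresponding Riesz projection and $Q_1$ the corresponding factor of $Q$. For real $E$ we obtain a triple
\[
((H-E)\Pi,\ \Pi\phi,\ Q_1(k,s+E)),
\]
which we call a \emph{cluster}. The vector $e^{-itH}\phi$ is the sum of $e^{-itE}e^{-it(H-E)\Pi}\Pi\phi$ over a complete set of clusters.

\begin{lem}\label{strip}
Let $g$ be holomorphic with $|g|\leq M$ on the unit disc. Suppose that $g=a_1\cdots a_m$ on $(-1,1)$, where each $a_j$ is real analytic and satisfies either $|a_j|\geq c$ on the whole interval or $|a_j'|\geq c$ on the whole interval. Then there is $b=b(m,c,M)>0$ such that
\[
|g(\lambda)|\geq b|\im\lambda|^m\qquad(|\re\lambda|\leq1/2,\ |\im\lambda|\leq b).
\]
\end{lem}

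\begin{proof}
Let $\lambda_1,\dots,\lambda_p$ be the zeros of $g$ in $[-3/4,3/4]$, with multiplicity. Each $a_j$ supplies at most one. The function $g_1=g/\prod(\lambda-\lambda_i)$ is bounded by $4^mM$, by the maximum principle. On $[-1/2,1/2]$, a factor $a_j$ which vanishes at $\lambda_i$ has modulus at least $c|\lambda-\lambda_i|$, and every other factor has modulus at least $c/4$. So $|g_1|\geq(c/4)^m$ there. By Cauchy's estimate, half of this bound persists in a neighborhood of fixed width.
\end{proof}

Finally, let $a(\lambda)$ be real analytic and let $s\in\mb{R}$ be a regular value of $a$. As distributions in $\lambda$,
\begin{equation}\label{pv}
\sum_\pm\frac1{s\pm i0-a(\lambda)}=\sum_\pm\frac1{s-a(\lambda\pm i0)},
\end{equation}
since both sides are twice the principal value. The identity does not involve the sign of $a'$. It therefore lets us treat increasing and decreasing roots together.

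\section{Asymptotics near a band crossing}\label{crossing}

In this section $(H,\phi,Q)$ is a triple near $0\in\mb{C}^2$ with $H(0)=0$, and $m$ denotes the degree of $Q$. We assume that the discriminant of $Q$ is not identically zero, and that every root $\omega$ satisfies
\begin{equation}\label{noncrit}
|\nabla\omega(k)|\geq c_0>0
\end{equation}
at the real points near $0$ where the discriminant does not vanish.

Since the roots are $O(|k|)$, the Taylor series of $Q$ begins with a real homogeneous polynomial $Q_0(k,s)$ of degree $m$. We call the triple \emph{totally real} if $Q_0(k,0)$ is a product of $m$ non-zero real linear forms.

\begin{prop}\label{lacuna}
There are $\delta,\eta,c,C>0$ such that, for $t\geq1$ and $\zeta\in\mb{C}^2$ with $|\zeta|\leq\eta$, the integral
\[
\mathcal{I}(t,\zeta)=\int_{k\in\mb{R}^2,\ |k|\leq\delta}e^{-t|k|^2+it\zeta\cdot k}e^{-itH(k)}\phi(k)\,dk
\]
satisfies $\|\mathcal{I}\|\leq Ct^{-2}$. If the triple is totally real, then $\|\mathcal{I}\|\leq Ce^{-ct}$.
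\end{prop}

We use polar coordinates. Put $e_\theta=(\cos\theta,\sin\theta)$ and
\[
h(r,\theta)=r^{-1}H(re_\theta),\qquad q(r,\theta,\sigma)=r^{-m}Q(re_\theta,r\sigma).
\]
Then $(h,\phi(re_\theta),q)$ is a triple for small complex $r$ and $|\im\theta|<1$. For small real $r\neq0$, the discriminant does not vanish identically in $\theta$, because its lowest homogeneous part does not. Let $a_1,\dots,a_m$ be the roots of $q$, chosen analytic in $\theta\in\mb{R}$. Where they are simple, $\omega_j=ra_j$ satisfies
\begin{equation}\label{polar}
(\partial_1+i\partial_2)\omega_j=e^{i\theta}(a_j+r\partial_ra_j+i\partial_\theta a_j).
\end{equation}
The derivatives of $a_j$ are bounded, since it is an eigenvalue of $h$. By \eqref{noncrit} and continuity in $\theta$,
\begin{equation}\label{trans}
|a_j+i\partial_\theta a_j|\geq3c_0/4\qquad(\theta\in\mb{R},\ r\neq0\text{ real and small}).
\end{equation}

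For small real $\zeta$ and $\sigma$, the functions $b_j=\sigma+\zeta\cdot e_\theta-a_j$ thus satisfy $|b_j+i\partial_\theta b_j|\geq c_0/2$, and they are uniformly Lipschitz. On any interval of a fixed small length, either $|b_j|\geq c_0/8$ throughout, or $|b_j|\leq c_0/4$ and hence $|\partial_\theta b_j|\geq c_0/4$ throughout. After rescaling, Lemma \ref{strip} gives $b>0$ such that
\begin{equation}\label{qlow}
|q(r,\theta,\sigma+\zeta\cdot e_\theta)|\geq b|\im\theta|^m\qquad(|\im\theta|\leq b)
\end{equation}
for all small real $(r,\zeta,\sigma)$. The case $r=0$ follows by continuity. In particular $q(0,\theta,0)=Q_0(e_\theta,0)$ is not identically zero.

Define
\begin{gather*}
R(r,\zeta,\sigma,\theta)=(\sigma+\zeta\cdot e_\theta-h(r,\theta))^{-1}\phi(re_\theta),\\
\Phi(r,\zeta,\sigma)=\int_0^{2\pi}R\,d\theta,\qquad
A_\pm(r,\zeta,\sigma)=\int_{\pm ib}^{2\pi\pm ib}R\,d\theta .
\end{gather*}
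By \eqref{res} and \eqref{qlow}, the functions $A_\pm$ are holomorphic near $0\in\mb{C}^4$. There are constants $M$ and $L$ such that, for real $\theta$ and small complex $r,\zeta$, the matrix $h-\zeta\cdot e_\theta$ has norm at most $M-1$ and its skew-Hermitian part has norm at most $L(|\im r|+|\im\zeta|)$. So $\Phi$ is holomorphic for $|\sigma|>M-1$. It is also holomorphic, and $O(1/|\im\sigma|)$, in the two wedges
\[
\pm\im\sigma>2L(|\im r|+|\im\zeta|).
\]
Denote its restrictions to these wedges by $\Phi_\pm$.

\begin{lem}\label{wedge}
The functions $\Phi_\pm$ extend holomorphically to a neighborhood of $0\in\mb{C}^4$, where
\begin{equation}\label{sym}
\Phi_++\Phi_-=A_++A_-,\qquad\Phi_-(-r,\zeta,-\sigma)=-\Phi_+(r,\zeta,\sigma).
\end{equation}
\end{lem}

\begin{proof}
By the growth estimate, $\Phi_\pm$ have distributional boundary values on $\mb{R}^4$ near $0$ \cite[Theorem 3.1.15]{Ho}. These may be computed with $r,\zeta$ real and $\im\sigma\to\pm0$.

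Fix small real $r\neq0$ and $\zeta$. Then $R$ is a sum of analytic vectors divided by the functions $b_j$, whose zeros are simple for small real $\sigma$. By \eqref{qlow}, the contours defining $A_\pm$ can be moved to $\im\theta=\pm0$. So \eqref{pv} gives
\[
\Phi(r,\zeta,\sigma+i0)+\Phi(r,\zeta,\sigma-i0)=(A_++A_-)(r,\zeta,\sigma),
\]
with the limits attained locally uniformly in $\sigma$. By the spectral theorem, the integral of $\Phi(r,\zeta,\sigma\pm i\ve)$ against a test function of $\sigma$ is bounded uniformly in $r,\zeta,\ve$. Dominated convergence shows that the identity holds for distributions in all four variables.

Hence $\Phi_+$ and $A_++A_--\Phi_-$ are holomorphic in opposite wedges and have the same distributional boundary value. By the edge-of-the-wedge theorem \cite{Ru}, they have a common holomorphic extension near $0$. The second identity follows from $R(-r,\zeta,-\sigma,\theta+\pi)=-R(r,\zeta,\sigma,\theta)$.
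\end{proof}

\begin{proof}[Proof of Proposition \ref{lacuna}]
Choose a small $\delta$ such that Lemma \ref{wedge} applies for $|r|,|\zeta|,|\sigma|<3\delta$. Let $w_0>0$ be small, put $\eta=2w_0/\delta$, and let $|\zeta|\leq\eta$. Let $\Sigma_0$ be the positively oriented boundary of the rectangle
\[
|\re\sigma|\leq M,\qquad -M\leq\im\sigma\leq5L\eta .
\]
By Cauchy's formula,
\[
\mathcal{I}(t,\zeta)=\frac1{2\pi i}\int_{\Sigma_0}\int_0^\delta e^{-t(r^2+i\sigma r)}\Phi(r,\zeta,\sigma)\,r\,dr\,d\sigma .
\]
Replace the part of the top side inside $|\sigma|<\delta$ by the arc of $|\sigma|=\delta$ which passes below $0$, using $\Phi_+$ on this arc. On the resulting contour $\Sigma$ we have $|\sigma|\geq\delta$ and $\im\sigma\leq5L\eta$. The integrand is holomorphic in $r$ for $|r|\leq2\delta$ and $|\im r|\leq\eta$, and $\Phi$ is uniformly bounded there.

For $|w|\leq w_0$, the equation $r^2+i\sigma r=w$ has the solution
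\begin{equation}\label{rw}
r(w,\sigma)=\frac{i\sigma}2\left(\sqrt{1-4w/\sigma^2}-1\right),\qquad|r(w,\sigma)|\leq\eta .
\end{equation}
Put $r_1=r(w_0,\sigma)$. We deform $[0,\delta]$ into three pieces: the path $r(w,\sigma)$ with $0\leq w\leq w_0$, the segment $r_1+v$ with $0\leq v\leq\delta$, and the segment from $r_1+\delta$ to $\delta$. On the second piece,
\[
\re(r^2+i\sigma r)\geq w_0+v^2-(2+5L)\eta v\geq w_0-O(w_0^2).
\]
On the third, this real part is at least $\delta^2-O(w_0)$. For small $w_0$ we obtain
\begin{equation}\label{laplace}
\mathcal{I}(t,\zeta)=\int_0^{w_0}e^{-tw}B(w,\zeta)\,dw+O(e^{-tw_0/2}),
\end{equation}
where, with $r=r(w,\sigma)$,
\[
B(w,\zeta)=\frac1{2\pi i}\int_\Sigma\Phi(r,\zeta,\sigma)\,r\,\partial_wr\,d\sigma .
\]
The function $B$ is holomorphic in $w$ and $B(0,\zeta)=0$. This proves the first estimate.

Suppose now that the triple is totally real. We show that $B=0$ for small $\zeta$. By \eqref{rw}, $r^{j+1}\partial_wr$ is $\sigma^j$ times a power series in $w/\sigma^2$ which starts in degree $j+1$. Hence each Taylor coefficient of $B$ in $w$ is a finite linear combination of the integrals
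\begin{equation}\label{coef}
\int_\Sigma\sigma^{-l}\,\partial_r^j\Phi(0,\zeta,\sigma)\,d\sigma,\qquad l\geq j+2,\quad l\equiv j\pmod 2.
\end{equation}
The same integral over $\Sigma_0$ vanishes, as one sees by expanding the contour to infinity. The difference $\Sigma_0-\Sigma$ is a loop around $0$ on which $\Phi=\Phi_+$. Thus \eqref{coef} is a multiple of $\partial_\sigma^{l-1}\partial_r^j\Phi_+(0,\zeta,0)$. The order $l-1+j$ is odd, so by \eqref{sym} this derivative is the same for $\Phi_+$ and $\Phi_-$. It is therefore half the corresponding derivative of $A_++A_-$. It remains to prove that
\begin{equation}\label{zero}
\int_{\pm ib}^{2\pi\pm ib}\partial_\sigma^{l-1}\partial_r^jR(0,\zeta,0,\theta)\,d\theta=0 .
\end{equation}

The integrand is $G(e_\theta)$, where
\[
G(k)=\partial_\sigma^{l-1}\partial_r^j\Big[(\sigma+\zeta\cdot k-r^{-1}H(rk))^{-1}\phi(rk)\Big]_{r=\sigma=0}.
\]
By \eqref{res}, $G$ is rational, with a power of $Q_0(k,\zeta\cdot k)$ as denominator. The scaling $(k,\sigma,r)\mapsto(vk,v\sigma,r/v)$ shows that $G$ is homogeneous of degree $j-l\leq-2$. The zeros of $Q_0(k,0)$ on the complex projective line are real. So for small $\zeta$, the denominator vanishes neither at $e_\theta$ with $|\im\theta|\geq b$ nor at $(1,\pm i)$. Consequently $G(e_\theta)$ is holomorphic and $O(e^{-2|\im\theta|})$ for $|\im\theta|\geq b$. Moving the contours to $\pm i\infty$ proves \eqref{zero}. After decreasing the bound on $|\zeta|$, the second estimate follows from \eqref{laplace}.
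\end{proof}

\section{Asymptotics in the plane}\label{plane}

Let $d=2$ and fix $\xi\in\mb{R}^2$. Given $k_0\in\mb{T}^2$, take the triple of Lemma \ref{local} and split it into clusters, one for each eigenvalue $E$ of $H(k_0)$. Move $k_0$ to the origin and subtract $\xi\cdot k$. We call the results the \emph{triples at $k_0$}, omitting those of degree zero. They satisfy the assumptions of Section \ref{crossing} if $\xi\notin\Gamma$. They also do so if $\xi\notin W$ and $k_0$ is not regular.

\begin{prop}\label{index}
If $\xi\notin\Gamma$, then all the triples at all points of $\mb{T}^2$ are totally real.
\end{prop}

\begin{proof}
At regular points define
\[
J(k)=\prod_{j=1}^m\big(\partial_1\omega_j(k)-\xi_1+i(\partial_2\omega_j(k)-\xi_2)\big).
\]
This does not depend on the numbering of the $\omega_j$ or on the branch of the logarithm. Since $\xi\notin\Gamma$, $|J|$ is bounded above and below by positive constants.

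We have $\nabla\omega_j=-(\nabla_kQ/\partial_sQ)(k,\omega_j)$, and $J$ is symmetric in the roots. So $J$ is locally the restriction of a meromorphic function of two complex variables. Such a function is a holomorphic map to the Riemann sphere outside a discrete set. It follows that $J$ extends to a smooth function without zeros on $\mb{T}^2\setminus Z$, where $Z$ is finite. We may add any prescribed point to $Z$. By Stokes' theorem for $dJ/J$, the winding numbers of $J$ around the points of $Z$ have sum zero.

Consider a circle of small radius $r$ around $k_0\in Z$. By \eqref{polar} and \eqref{trans}, on this circle $J$ equals $1+O(r)$ times the product, over the triples at $k_0$, of the functions
\begin{equation}\label{factor}
e^{im'\theta}\prod_{j=1}^{m'}(a_j+i\partial_\theta a_j).
\end{equation}
Here $m'$ is the degree of the triple. The shift $\theta\mapsto\theta+2\pi$ permutes the $a_j$, so the arcs $a_j+i\partial_\theta a_j$, $0\leq\theta\leq2\pi$, join into closed curves. They meet the imaginary axis exactly at the zeros of $a_j$. There the derivative of the argument is
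\[
\frac{a_j\partial_\theta^2a_j-(\partial_\theta a_j)^2}{a_j^2+(\partial_\theta a_j)^2}=-1,
\]
so every crossing is clockwise. Hence \eqref{factor} has winding number $m'-z(r)/2$, where $z(r)$ is the number of real zeros of $q(r,\cdot,0)$ modulo $2\pi$, with multiplicity.

The function $q(0,\theta,0)=Q_0(e_\theta,0)$ is a non-zero trigonometric polynomial of degree at most $m'$. By Hurwitz's theorem, $z(r)\leq z(0)\leq2m'$ for small $r$. So all these winding numbers are non-negative. Their sum is zero, and therefore $z(0)=2m'$ for every triple. This says that all roots of the binary form $Q_0(k,0)$ are real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hidden}]
Shifting $k$ in \eqref{amp} by a small imaginary vector gives
\begin{equation}\label{far}
\|\psi_n(x)\|\leq Ce^{Cn-c|x|}.
\end{equation}
By compactness it is therefore enough to bound $\psi_n(x)$ for $x/n$ near a fixed $\xi\notin\Gamma$. Periodicity of the integrand in \eqref{amp} gives
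\begin{equation}\label{gauss}
\psi_n(x)=\frac n{4\pi^3}\int_{\mb{T}^2}T_n(a,x)\,da,\qquad
T_n(a,x)=\int_{\mb{R}^2}e^{-n|k-a|^2+ik\cdot x}\hat U(k)^n\hat\varphi(k)\,dk .
\end{equation}
Let $a=k_0+\alpha$ with $\alpha$ small. The region $|k-k_0|\geq\delta$ contributes an exponentially small amount to $T_n$. Splitting the rest into clusters, we get
\begin{equation}\label{Tn}
\|T_n(a,x)\|\leq e^{-n|\alpha|^2}\sum\|\mathcal{I}(n,\,x/n-\xi-2i\alpha)\|+Ce^{-cn},
\end{equation}
where the sum is over the triples at $k_0$. By Propositions \ref{lacuna} and \ref{index}, $T_n$ is exponentially small, uniformly for $(a,x/n)$ near $(k_0,\xi)$. Finitely many of the neighborhoods in $a$ cover $\mb{T}^2$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allowed}]
The set $W$ is closed by its definition and the compactness of the torus. The points $(k,\nabla\omega_j(k))$ with $k$ regular form a bounded subanalytic surface. Its frontier has dimension at most one (see \cite{BM} for subanalytic sets). Together with Sard's theorem, this shows that $W$ has measure zero.

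Fix $\xi\notin W$. The solutions of $\nabla\omega_j(k)=\xi$ are non-degenerate and do not accumulate at non-regular points. So they are finite in number, and they move smoothly when $\xi$ is replaced by a nearby point $x/n$.

Insert into \eqref{gauss} a finite smooth partition of unity in $a$, each member $\chi$ being supported near some $k_0$. If $k_0$ is not regular, \eqref{Tn} and the first part of Proposition \ref{lacuna} bound the contribution by
\[
Cn\int e^{-n|\alpha|^2}n^{-2}\,d\alpha+O(e^{-cn})=O(n^{-2}).
\]
In this case the support of $\chi$ contains no stationary point. If $k_0$ is regular, we use \eqref{bands} and integrate first in $a$. This produces the convolution of $\chi$ with $(n/\pi)e^{-n|k|^2}$. It has bounded derivatives, equals $\chi+O(1/n)$, and is exponentially small away from the support of $\chi$. The method of stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Ho} gives the stated terms with weights $\chi(k)$ and error $O(n^{-2})$. These weights add up to one.
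\end{proof}

\section{Asymptotics in the hidden region in any dimension}\label{higher}

We first check the assertions made about $S_c$. It is defined by a semialgebraic condition on $\hat U$ and its first derivatives, so it is subanalytic. In terms of the local logarithm, $V_j=\Pi\,\partial_jH\,\Pi$. On an analytic submanifold where the number of distinct eigenvalues is constant, $E$ and $\Pi$ are analytic. Differentiating $H\Pi=E\Pi$ gives
\begin{equation}\label{tang}
v\cdot V=(\partial_vE)\,\Pi\qquad\text{for tangent vectors }v.
\end{equation}
If the submanifold has codimension at most one, the $V_j$ therefore commute. Hence $\dim S_c\leq d-2$.

Let $S\subset\mb{T}^d$ be a non-empty compact subanalytic set of dimension at most $d-2$. It is the image of a compact analytic manifold of the same dimension under an analytic map \cite[Theorem 0.1]{BM}. So it is rectifiable, and by \cite[3.2.39]{Fe},
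\begin{equation}\label{tube}
{\rm vol}\{k\,;\,\dist(k,S)\leq\rho\}=\pi\rho^2\big(\mathcal{H}^{d-2}(S)+o(1)\big)\qquad(\rho\to0).
\end{equation}
Let $\chi_\rho$ be the convolution of the indicator of $\{\dist(\cdot,S)\leq2\rho\}$ with a fixed radial mollifier, scaled to have support of radius $\rho$. Then $\chi_\rho=1$ within distance $\rho$ of $S$, $\chi_\rho=0$ beyond distance $3\rho$, and $\partial^\alpha\chi_\rho=O(\rho^{-|\alpha|})$. For a function $\chi$ on $\mb{T}^d$, let $\psi_n[\chi]$ denote \eqref{amp} with the factor $\chi(k)$ inserted.

\begin{prop}\label{confine}
One can choose $S\supset S_c$ with the following property. For each real $g\in C_0^\infty(\mb{R}^d\setminus\Gamma)$ there is $C$ such that
\[
\big\|g(\cdot/n)\,\psi_n[1-\chi_{\Lambda/n}]\big\|_{\ell^2}\leq\frac C{\Lambda n}\qquad(n\geq1,\ \Lambda\geq1).
\]
\end{prop}

\subsection{Some lemmas}
The first lemma is a non-stationary phase estimate on a line. Its constant does not depend on how close the eigenvalues come to each other.

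\begin{lem}\label{line}
Let $(H,\phi,Q)$ be a triple on the unit disc with $\|H'\|,\|\phi\|\leq L$. Suppose that the analytic roots of $Q$ satisfy $|\omega_j'|\geq c$ on $(-1,1)$. For each $l\geq1$ there are $C$ and $p$, depending only on $l,N,L,c$, such that for all $\chi\in C_0^\infty(-1/2,1/2)$,
\[
\Big\|\int\chi(\lambda)e^{-i\tau H(\lambda)}\phi(\lambda)\,d\lambda\Big\|\leq C|\tau|^{-l}\|\chi\|_{C^p}.
\]
\end{lem}

\begin{proof}
Take the union of the discs of radius $2L$ around the eigenvalues of $H(0)$. On its boundary the resolvent of $H(\lambda)$ has norm at most $1/L$. Its components thus define clusters for which $\Pi$ and $(H-E)\Pi$ are bounded in terms of $N$ and $L$, with $E$ chosen in the component. So we may assume $\|H\|,\|\phi\|\leq M$, where $M=M(N,L)$.

Put $R(\lambda,s)=(s-H(\lambda))^{-1}\phi(\lambda)$ for real $s$. For $|s|\leq2M$ apply Lemma \ref{strip} to $Q(\cdot,s)$ and use \eqref{res}. For $|s|>2M$ use the Neumann series. We get
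\begin{equation}\label{Rbound}
\|\partial_s^lR(\lambda,s)\|\leq C(1+|s|)^{-l-1}|\im\lambda|^{-N(l+1)}
\end{equation}
for $|\re\lambda|\leq1/2$ and $0<|\im\lambda|\leq b$.

Let $\tilde\chi$ be an almost analytic extension of $\chi$, supported in this rectangle, with $|\bar\partial\tilde\chi|\leq C\|\chi\|_{C^p}|\im\lambda|^{N(l+1)}$. Denote the integral in the lemma by $K(\tau)$. By \eqref{pv} and Stokes' theorem,
\begin{align*}
-i\int\sgn(\tau)e^{i\tau s}K(\tau)\,d\tau
&=\sum_\pm\int\chi(\lambda)R(\lambda,s\pm i0)\,d\lambda
=\sum_\pm\int\chi(\lambda)R(\lambda\pm i0,s)\,d\lambda\\
&=2i\int_{\mb{C}}\sgn(\im\lambda)\,\bar\partial\tilde\chi(\lambda)\,R(\lambda,s)\,d\mathcal{H}^2(\lambda).
\end{align*}
By \eqref{Rbound}, the $l$-th derivative of this function of $s$ has $L^1$ norm at most $C\|\chi\|_{C^p}$. Fourier inversion completes the proof.
\end{proof}

The second lemma supplies the lines. It uses the existence of Lipschitz stratifications in the sense of Mostowski, proved for subanalytic sets by Parusi\'nski \cite[Section 1]{Pa}. The statement is as follows. A compact subanalytic set $X$ of dimension $d$ has a filtration $X=X^d\supset X^{d-1}\supset\cdots$ by closed subanalytic sets, such that $X^j\setminus X^{j-1}$ is empty or a manifold of dimension $j$. Moreover, there is a constant $C$ with this property: if $X^{j-1}\subset X'\subset X^j$, then every vector field on $X'$ which is tangent to the strata, bounded by $K$ and $K'$-Lipschitz extends to a $C(K+K')$-Lipschitz vector field on $X$ tangent to the strata.

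\begin{lem}\label{direction}
Let $\mathcal{B}$ be a closed real ball inside the domain of the triple of Lemma \ref{local}, and let $\omega_1\leq\dots\leq\omega_m$ be the roots of $Q$. There is a compact subanalytic set $S_{\mathcal{B}}$ of dimension at most $d-2$ with the following property. For each $\xi\notin\Gamma$ there is $c>0$ such that each $k_0\in\mathcal{B}\setminus S_{\mathcal{B}}$ admits a unit vector $e$ with
\[
|e\cdot(\nabla\omega_j(k)-\xi)|\geq c\qquad(1\leq j\leq m)
\]
for almost every $k\in\mathcal{B}$ with $|k-k_0|\leq c\rho_0$, where $\rho_0=\min\{1,\dist(k_0,S_{\mathcal{B}})\}$.
\end{lem}

\begin{proof}
The graph $X$ of $\omega=(\omega_1,\dots,\omega_m)$ over $\mathcal{B}$ is compact and subanalytic, and its projection $\pi$ to $\mathcal{B}$ is bi-Lipschitz. Take a Lipschitz stratification and put $S_{\mathcal{B}}=\pi(X^{d-2})$.

We first show that $d-1$ components of each gradient are almost constant near $k_0$. Let $\gamma>0$ be small. If there is $k_1\in\pi(X^{d-1})$ with $|k_1-k_0|\leq\gamma\rho_0$, let $T$ be the tangent space of $X^{d-1}$ above $k_1$. Otherwise put $k_1=k_0$, and let $T$ be any $(d-1)$-dimensional subspace of the tangent space of $X$ above $k_0$.

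Place a unit vector $v=(v',v'')\in T$ at the point above $k_1$. Place the zero vector on $X^{d-2}$ in the first case, and on $X^{d-1}$ in the second. This field extends with Lipschitz constant $C/\rho_0$ or $C/(\gamma\rho_0)$, respectively. In both cases the extension is within $C\gamma$ of $v$ above the ball $|k-k_0|\leq\gamma^2\rho_0$. It is tangent to $X$ on the top stratum, so $|d\omega(v')-v''|\leq C\gamma$ almost everywhere on that ball.

The space $\pi(T)$ is a hyperplane; let $e_0$ be its unit normal. Given $\ve>0$, we can thus fix $\gamma$, independently of $k_0$, so that on the ball
\[
\nabla\omega_j(k)-\xi=a_j+b_j(k)e_0+r_j(k),\qquad a_j,r_j\perp e_0,\quad|r_j|\leq\ve,
\]
with constant vectors $a_j$.

Choose $c_0$ and $L$ with $0<c_0\leq|\nabla\omega_j-\xi|\leq L$ almost everywhere. There is a unit vector $e'\perp e_0$ with $|e'\cdot a_j|\geq c_1|a_j|$ for all $j$, where $c_1=c_1(m,d)>0$. Put $\vartheta=\min\{1/2,\,c_0/8,\,c_1/(2L)\}$ and $\ve=\vartheta^{2m}c_0/8$. For one of the $m+1$ numbers $\beta=1,\vartheta^2,\dots,\vartheta^{2m}$, the interval $(\vartheta\beta,\beta/\vartheta)$ contains no $|a_j|$. There are now two possibilities for each $j$.

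If $|a_j|\geq\beta/\vartheta$, then $|e'\cdot a_j+\beta b_j|\geq2\beta L-\beta L\geq\beta c_0$.

If $|a_j|\leq\vartheta\beta$, then $|b_j|\geq c_0/2$, and so $|e'\cdot a_j+\beta b_j|\geq\beta c_0/4$.

In either case $|(e'+\beta e_0)\cdot(\nabla\omega_j-\xi)|\geq\ve$. We take $e$ proportional to $e'+\beta e_0$.
\end{proof}

\subsection{Proof of Proposition \ref{confine}}
Cover $\mb{T}^d$ by the interiors of finitely many balls $\mathcal{B}$. Let $S$ be the union of the sets $S_{\mathcal{B}}$, the closure of $S_c$, and one arbitrary point. We claim that
\begin{equation}\label{dyadic}
\|g(\cdot/n)\,\psi_n[\chi_{2\rho}-\chi_\rho]\|_{\ell^2}\leq C\rho\,(n\rho)^{-2}\qquad(\rho\geq1/n).
\end{equation}
Summing over $\rho=2^i\Lambda/n$, $i\geq0$, gives the proposition. Only bounded $\rho$ matter, since $\chi_\rho=1$ for large $\rho$. By a partition of unity we may assume that $g$ is supported close to a point $\xi\notin\Gamma$.

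The function $\chi_{2\rho}-\chi_\rho$ is supported where $\rho\leq\dist(k,S)\leq6\rho$. Cut it by a smooth partition of unity on a grid whose mesh is a small fixed multiple of $\rho$. By \eqref{tube} there are $O(\rho^{2-d})$ pieces $\chi^{(i)}$, and they satisfy $\partial^\alpha\chi^{(i)}=O(\rho^{-|\alpha|})$.

For each piece, Lemma \ref{direction} gives a direction $e$ in which the roots of $Q$, after subtraction of $k\cdot x/n$, have derivative of modulus at least $c/2$. This holds whenever $x/n\in{\rm supp}\,g$, almost everywhere on a ball ten times larger than the piece. On almost every line parallel to $e$, the analytic roots then obey this bound everywhere in the ball, by continuity. Rescale the line by a fixed multiple of $\rho$, and apply Lemma \ref{line} to $(H(k)-k\cdot x/n)/\rho$ with $\tau=n\rho$. Integrating over the lines, we obtain
\[
\|\psi_n[\chi^{(i)}](x)\|\leq C_l\,\rho^d(n\rho)^{-l}\qquad(x/n\in{\rm supp}\,g).
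\]
Thus $f_i=g(\cdot/n)\psi_n[\chi^{(i)}]$ satisfies $\|f_i\|_{\ell^2}^2\leq C\rho^d(n\rho)^{d-2l}$.

Next, $\sum_xg(x/n)^2e^{ik\cdot x}=O(n^d(n|k|)^{-l})$ on $\mb{T}^d$. If the supports of two pieces are at distance at least $p\rho$ with $p\geq1$, it follows that
\[
|\langle f_i,f_{i'}\rangle|\leq C\rho^d(n\rho)^{d-l}p^{-l}.
\]
Taking $l=d+4$ gives $\sum_{i'}|\langle f_i,f_{i'}\rangle|\leq C\rho^d(n\rho)^{-4}$. Summing over $i$ proves \eqref{dyadic}. \qed

\subsection{Proof of Theorem \ref{second}}
Let $S'$ be the set of points near which $S$ is an analytic manifold of dimension $d-2$ carrying a constant number of distinct eigenvalues. Then $\mathcal{H}^{d-2}(S\setminus S')=0$, and $S$ coincides with $S_c$ near almost every point of $S_c$. Definition \eqref{wave} makes sense for every $k\in S'$.

Fix $\Lambda$ and put $F_n=\chi_{\Lambda/n}\hat U^n\hat\varphi$. For the cluster belonging to an eigenvalue $E$ at $k$, the derivative of $(H-E)\Pi$ at $k$ is $V$. So, uniformly for $k$ in compact subsets of $S'$ and bounded $\kappa\in\mb{R}^d$,
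\[
F_n(k+\kappa/n)=\sum_Ee^{-inE}F_{k,E}(\kappa)+o(1),\qquad
F_{k,E}(\kappa)=\chi(\kappa_{\mathcal{N}}/\Lambda)\,e^{-i\kappa\cdot V}\Pi\hat\varphi(k).
\]
Here $\kappa_{\mathcal{N}}$ is the normal component of $\kappa$, and $\chi$ is a fixed radial function in $C_0^\infty(\mb{R}^2)$ equal to one near $0$. Terms with different $E$ are orthogonal.

The finite measure $n^2\sum_x\|\psi_n[\chi_{\Lambda/n}](x)\|^2\delta_{x/n}$ has the Fourier transform
\[
\lambda\longmapsto n^2(2\pi)^{-d}\int_{\mb{T}^d}\langle F_n(k+\lambda/n),F_n(k)\rangle\,dk .
\]
The integrand is bounded and is supported within distance $3\Lambda/n$ of $S$. Over a compact subset of $S'$ we use the coordinates $k+\kappa/n$ with $\kappa\in\mathcal{N}_k$, whose Jacobian is $n^{-2}(1+o(1))$. By \eqref{tube}, the rest of the tube contributes arbitrarily little when that compact subset has almost full measure in $S$. The Fourier transform therefore converges to
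\[
(2\pi)^{-d}\int_{S'}\sum_E\int_{\mathcal{N}_k}\langle F_{k,E}(\kappa+\lambda),F_{k,E}(\kappa)\rangle\,d\kappa\,d\mathcal{H}^{d-2}(k).
\]
By \eqref{tang}, $F_{k,E}(\kappa+\lambda)=e^{-i\lambda\cdot\nabla_SE}F_{k,E}(\kappa+\lambda_{\mathcal{N}})$. Let $u^\Lambda_{k,E}$ be \eqref{wave} with the factor $\chi(\kappa/\Lambda)$ inserted, and write
\[
\|v\|_*^2=(2\pi)^{2-d}\int_{S'}\sum_E\int_{\mathcal{P}_{k,E}}\|v_{k,E}\|^2\,d\mathcal{H}^2\,d\mathcal{H}^{d-2}(k).
\]
Plancherel's formula on $\mathcal{N}_k$ and L\'evy's continuity theorem now give
\begin{equation}\label{twoscale}
\lim_{n\to\infty}n\,\|g(\cdot/n)\psi_n[\chi_{\Lambda/n}]\|_{\ell^2}=\|gu^\Lambda\|_* .
\end{equation}

The same computation applies to $\chi_{\Lambda'/n}-\chi_{\Lambda/n}$. With Proposition \ref{confine} it yields $\|gu^{\Lambda'}-gu^\Lambda\|_*\leq C/\Lambda$ for $\Lambda'\geq\Lambda$. So $gu^\Lambda$ converges in this norm. For each $(k,E)$ we have $u^\Lambda_{k,E}\to u_{k,E}$ as distributions, so the limit is $gu$. In particular $\|gu\|_*<\infty$. Letting $\Lambda\to\infty$ in \eqref{twoscale} and Proposition \ref{confine}, we conclude that
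\[
\lim_{n\to\infty}n^2\sum_xg(x/n)^2p_n(x)=\|gu\|_*^2 .
\]

If $(k,E)$ is not conical, then $u_{k,E}$ is a finite sum of Dirac masses. In that case $gu_{k,E}$ is square integrable only if it is zero. Hence only conical pairs contribute, and $\|gu\|_*^2=\int g^2d\nu$. A non-negative continuous $f$ with compact support in $\mb{R}^d\setminus\Gamma$ is a uniform limit of functions $g^2$ supported in a fixed compact subset of $\mb{R}^d\setminus\Gamma$. This proves the limit formula. The last assertion follows from it and \eqref{far}, which holds in every dimension. \qed

\section{Asymptotics for the Grover walk}\label{groverS}

This section proves Theorem \ref{grover}. The equation $\hat U(k)v=zv$ reads
\begin{equation}\label{eig}
(z+D_a)v_a=\gamma\quad\text{for all states }a,\qquad\gamma=\frac1d\sum_aD_av_a .
\end{equation}
For a unit eigenvector $v$, definition \eqref{vel} gives
\begin{equation}\label{HF}
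\langle V_jv,v\rangle=|v_j|^2-|v_{-j}|^2 .
\end{equation}
If an eigenvector is supported on the states $1,2,3$, then $\gamma=0$ by \eqref{eig}, and so
\begin{equation}\label{face}
(z+e^{-ik_j})v_j=0\quad(j=1,2,3),\qquad v_1+v_2+v_3=0 .
\end{equation}

\begin{lem}\label{circle}
If $\xi\in\Gamma$ and $\xi_1+\xi_2+\xi_3=1$, then $|\xi-\xi^0|^2=1/6$.
\end{lem}

\begin{proof}
For a dense set of regular $k$ the numbers $D_a$ are distinct. Then $\gamma\neq0$ in \eqref{eig}, for otherwise $v$ would be supported on a single state, contradicting $\gamma=0$. So $zv_a/\gamma=(1+D_a/z)^{-1}$, and this has real part $1/2$ for every $a$. After multiplying $v$ by a phase, all its entries have the same real part.

The group velocity of the band of $v$ is given by \eqref{HF}. By compactness, every $\xi\in\Gamma$ has the form $\xi_j=|v_j|^2-|v_{-j}|^2$, where $v$ is a unit eigenvector of some $\hat U(k)$ whose entries have equal real parts. If $\xi_1+\xi_2+\xi_3=1$, then $v$ is supported on $1,2,3$, and so the common real part is zero. By \eqref{face}, $\xi=(t_1^2,t_2^2,t_3^2,0,\dots,0)$ with real $t_j$ of sum zero. For such numbers $\sum t_j^4=\frac12(\sum t_j^2)^2=\frac12$. Hence $|\xi-\xi^0|^2=\frac12-\frac13$.
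\end{proof}

\begin{proof}[Proof of Theorem \ref{grover}]
Lemma \ref{circle} shows that $\mathcal{D}\cap\Gamma=\emptyset$. A conical pair gives mass to $\mathcal{D}$ only if $\mathcal{P}_{k,E}=\xi^0+\mathcal{N}$. Then $V_1+V_2+V_3=\Pi$ by \eqref{tang}, so the eigenspace is supported on the states $1,2,3$. Its dimension is at least two, and \eqref{face} forces $k_1=k_2=k_3$.

Conversely, the subtorus $\{k_1=k_2=k_3\}$ has volume $\sqrt3\,(2\pi)^{d-2}$ and normal plane $\mathcal{N}$. At almost every point of it, \eqref{eig} shows that $-e^{-ik_1}$ is an eigenvalue with projection $\Pi_0$, and $\nabla_SE=\xi^0$. For $\kappa\in\mathcal{N}$, the matrix $\kappa\cdot V=\Pi_0\,{\rm diag}(\kappa_1,\kappa_2,\kappa_3)\,\Pi_0$ has trace zero, and its square has trace $|\kappa|^2/3$. Since $\Pi_0$ has rank two,
\[
(\kappa\cdot V)^2=v_0^2|\kappa|^2\,\Pi_0,\qquad v_0=1/\sqrt6 .
\]
So the pair is conical, and \eqref{wave} is a solution of the two-dimensional Dirac equation with speed $v_0$.

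Inside its cone, the fundamental solution of the planar wave equation with this speed is $w=(2\pi v_0)^{-1}(v_0^2t^2-|y|^2)^{-1/2}$. For $|y|<v_0$ we therefore have
\[
u_{k,E}(\xi^0+y)=(\partial_t-V\cdot\nabla_y)w\big|_{t=1}\Pi_0\phi
=-\frac3\pi\,\frac{\Pi_0(I+6Y)\Pi_0\phi}{(1-6|y|^2)^{3/2}} .
\]
This is independent of $k$. Thus $\nu=\sqrt3\,\|u_{k,E}\|^2d\mathcal{H}^2$ on $\mathcal{D}$, which is \eqref{density}.

On $\mathcal{D}$ the matrix $6\,\Pi_0Y\Pi_0$ has norm $\sqrt6\,|y|<1$. So the density is positive whenever $\Pi_0\phi\neq0$. The two-sided bound on $\mu_n(F)$ follows from Theorem \ref{second}.
\end{proof}

\end{document}
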